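\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bB}{\mathbf B}
\newcommand{\bH}{\mathbf H}
\newcommand{\bE}{\mathbf E}
\newcommand{\bn}{\mathbf n}
\newcommand{\sE}{\mathsf E}
\newcommand{\sH}{\mathsf H}
\newcommand{\sa}{\mathsf a}
\newcommand{\cU}{\mathcal U}
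\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\nt}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Exact surface waves on plasma--vacuum interfaces]{Exact weakly nonlinear surface waves on the plasma--vacuum interface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional plasma--vacuum interface problem in ideal incompressible magnetohydrodynamics, with the full Maxwell equations in the vacuum. Secchi and Yuan constructed highly oscillating approximate surface waves of arbitrary order for this problem. We prove that these expansions describe exact solutions. Compatible data with the prescribed oscillating front exist, and they give a unique smooth solution that follows the expansion to all orders on every compact subinterval of the lifespan of the amplitude equation.

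We also replace the assumption of a large speed of light by an explicit stability condition, and remove two restrictions on the frequencies. The proof gives, in addition, local existence for the nonlinear problem near stable planar interfaces.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the behaviour of high frequency solutions to the free boundary problem that couples an ideal incompressible plasma to a vacuum. Such interfaces arise in models of magnetically confined plasmas and of stellar atmospheres.

Let the interface be the graph $\Gamma(t)=\{x_3=\varphi(t,x')\}$ over $\T^2=(\R/2\pi\mathbb Z)^2$, and let $\Omega^\pm(t)=\{x_3\gtrless\varphi(t,x')\}$. The velocity, magnetic field and total pressure $U=(u,B,q)$ of the plasma satisfy
\begin{equation}\label{MHD}
\left\{\begin{aligned}
&\p_tu+u\cdot\nabla u-B\cdot\nabla B+\nabla q=0,\\
&\p_tB+u\cdot\nabla B-B\cdot\nabla u=0,\qquad \dv u=\dv B=0
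\end{aligned}\right.\qquad\text{in }\Omega^+(t).
\end{equation}
The vacuum fields $V=(H,E)$ satisfy
\begin{equation}\label{Max}
\nu\p_tH+\curl E=0,\quad \nu\p_tE-\curl H=0,\quad \dv H=\dv E=0\qquad\text{in }\Omega^-(t),
\end{equation}
where $1/\nu$ is the speed of light. With $N=(-\p_1\varphi,-\p_2\varphi,1)$, the conditions on $\Gamma(t)$ are
\begin{equation}\label{BC}
\p_t\varphi=u\cdot N,\quad B\cdot N=H\cdot N=0,\quad N\times E=\nu\p_t\varphi\,H,\quad q=\tfrac12(|H|^2-|E|^2).
\end{equation}

When the displacement current is neglected, local well-posedness for non-collinear magnetic fields is due to Secchi and Trakhinin \cite{ST} for compressible plasmas, and to Sun, Wang and Zhang \cite{SWZ} for incompressible ones. When it is kept, the electric field can destabilize the interface. A priori estimates for the linearized compressible problem with a weak electric field were proved in \cite{CDS,MT}. For \eqref{MHD}--\eqref{BC} and small $\nu$, Trakhinin \cite{T20} found the stability criterion for planar interfaces, and Morando, Secchi, Trakhinin and Trebeschi \cite{MSTT} derived an estimate for the constant coefficient problem. For relativistic compressible plasmas, Secchi, Trakhinin and Wang \cite{STW} recently proved linear estimates in three dimensions and nonlinear existence in two; they leave existence in three dimensions open. We know of no earlier nonlinear existence theorem for \eqref{MHD}--\eqref{BC}.

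Weakly nonlinear surface waves in MHD were introduced by Al\`i and Hunter \cite{AH}. Their amplitude obeys the nonlocal equation of Hamilton, Il'insky and Zabolotskaya \cite{HIZ}, and Secchi \cite{S15} found the same equation on plasma--vacuum interfaces. Expansions of arbitrary order were constructed by Pierre and Coulombel \cite{PC} for current-vortex sheets, and by Secchi and Yuan \cite{SY} for \eqref{MHD}--\eqref{BC}. Both works produce \emph{approximate} solutions. Whether exact solutions stay close to them is explicitly left aside in \cite{PC} and is not treated in \cite{SY}. Justifications of this kind are known for certain hyperbolic boundary problems \cite{Ma} and for Rayleigh pulses \cite{CW}, but they do not cover a free boundary with an elliptic pressure.

Our aim is to settle this question for \eqref{MHD}--\eqref{BC}. The waves have amplitude $\e$ and wavelength $\e$, so their Lipschitz norm is bounded while their second derivatives are of size $1/\e$. We therefore need a linear estimate whose growth rate involves only first derivatives of the fields.

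Several ingredients of this estimate come from earlier work. We use the secondary symmetrization of the Maxwell equations of \cite{T12}, with the choice of parameter made in \cite{MT}. The fact that the electric boundary flux is a time derivative is also used in \cite{CDS,MT,MSTT,STW}. As in \cite{CMST}, we straighten the interface with a smoothing extension and do not pass to Alinhac's good unknown. The new points are that the electric term is handled in the interior, where only one derivative falls on the coefficients, and that the resulting energy is coercive in the whole stability range of \cite{T20}. This coercivity also gives the solvability of the linearized problem, by the Lax--Milgram lemma on the interface. We conclude with a Newton scheme in the spirit of \cite{SR,TZ}.

The paper is organized as follows. The rest of this section gives the setting and the main result. In Section~\ref{s2} we choose unknowns in which the constraints are linear. Section~\ref{s3} proves the energy estimate, and Section~\ref{s4} solves the linearized problem. In Section~\ref{s5} we pass from approximate to exact solutions. In Section~\ref{s6} we solve the WKB cascade under our weaker assumptions and finish the proof. Appendix~\ref{sA} contains three computations.

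\subsection{Settings and initial data of the front}

\subsubsection{The reference interface and the frequencies}
The reference solution has $\varphi=0$, constant horizontal fields $u^0,B^0,H^0$, a constant vertical field $E^0=(0,0,E_3^0)$, and $q^0=\frac12(|H^0|^2-|E^0|^2)$. For a unit vector $\xi\in\R^2$ and $\nu|\tau|<1$ we set
\begin{gather*}
c^+=\tau+u^0\cdot\xi,\qquad b^+=B^0\cdot\xi,\qquad b^-=H^0\cdot\xi,\\
d^-=E^0_3-\nu\tau(\xi_1H^0_2-\xi_2H^0_1),\qquad \sigma=\sqrt{1-\nu^2\tau^2},\\
\Delta(\tau,\xi)=(b^+)^2-(c^+)^2+\sigma(b^-)^2-\sigma^{-1}(d^-)^2 .
\end{gather*}
We extend $\Delta$ to $\{\nu|\tau|<|\xi|\}$ as an even function, positively homogeneous of degree one. For $|\xi|=1$, the Lopatinskii determinant of \cite{MSTT,SY} is $-\sigma\Delta$. Our stability assumption is
\begin{equation}\label{S}\tag{S}
\nu|u^0|<1,\qquad \Delta(-u^0\cdot\xi,\xi)>0\quad\text{for all }|\xi|=1 .
\end{equation}
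The criterion of \cite{T20}, which is assumption (H1) of \cite{SY}, reads
\begin{equation}\label{H1}
(E^0_3)^2<\min_{|\xi|=1}\big\{(B^0\cdot\xi)^2+(H^0\cdot\xi)^2\big\}.
\end{equation}
It implies \eqref{S} for small $\nu$. If $u^0=0$, it is equivalent to \eqref{S} for every $\nu>0$.

We fix a unit vector $\xi$ parallel to an integer vector, and a frequency $\tau$ with
\begin{equation}\label{F}\tag{F}
\nu|\tau|<1,\qquad \Delta(\tau,\xi)=0,\qquad (c^+)^2\ne(b^+)^2 .
\end{equation}
The parameter $\e\in(0,1]$ runs through the values for which $\xi/\e\in\mathbb Z^2$. Under \eqref{S} the root $\tau$ is simple. Indeed,
\[
\Delta=(b^+)^2-(c^+)^2+\sigma(|H^0|^2-|E^0|^2)-\sigma^{-1}(\xi_1H^0_2-\xi_2H^0_1-\nu\tau E^0_3)^2 ,
\]
and \eqref{S} with a direction orthogonal to $B^0$ gives $|H^0|>|E^0|$. Hence $\Delta$ is strictly concave in $\tau$. It is positive at one point, so $\p_\tau\Delta\neq0$ at each root.

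\subsubsection{The initial front and the amplitude equation}
Let $\varphi_0^2\in C^\infty(\T^2\times\T)$ have zero mean in its last variable $\theta$. The initial front is
\begin{equation}\label{front0}
\varphi_\e(0,x')=\e^2\varphi_0^2(x',\xi\cdot x'/\e).
\end{equation}
The amplitude equation for a function $\phi(t,x',\theta)$ of zero mean in $\theta$, written for its Fourier coefficients in $\theta$, is
\begin{multline}\label{amp}
(\p_\tau\Delta\,\p_t+\nabla_\xi\Delta\cdot\nabla')\widehat\phi(k)\\
=i(1+\sigma)\big((c^+)^2-(b^+)^2\big)\sgn(k)\sum_{k_1+k_2=k}\Lambda(k_1,k_2)\widehat\phi(k_1)\widehat\phi(k_2),
\end{multline}
where $\Lambda(k_1,k_2)=2|k||k_1||k_2|/(|k|+|k_1|+|k_2|)$. It has a unique smooth solution with $\phi(0)=\varphi^2_0$ on a maximal interval $[0,T^*)$, $0<T^*\le\infty$; see \cite{Hu} and \cite[Section 4]{SY}.

\subsubsection{WKB ansatz and functional spaces}
All fields in this paper are $H^\infty$ perturbations of the reference solution. For the pressure, this statement and all norms refer to $\nabla q$. A family depending on $\e$ is \emph{negligible} if its $H^k$ norm is $O(\e^L)$ for all $k$ and $L$. As in \cite{SY}, the ansatz is
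\begin{equation}\label{WKB}
(U_\e,V_\e)\sim(U^0,V^0)+\sum_{m\ge1}\e^m(U^m,V^m)(t,y,Y_3,\theta),\qquad
\varphi_\e\sim\sum_{m\ge2}\e^m\varphi^m(t,y',\theta),
\end{equation}
with $y=(x',x_3-\varphi_\e)$, $Y_3=y_3/\e$ and $\theta=(\tau t+\xi\cdot x')/\e$. The $\varphi^m$ are smooth. Each of $U^m,V^m$ is the sum of an $H^\infty$ function of $(t,y,\theta)$ and of an $H^\infty$ function that decays exponentially in $Y_3$ with all its derivatives. For the pressure this is required of its first derivatives in $(y,Y_3,\theta)$.

A family \emph{has the expansion} \eqref{WKB} if, for all $k$ and $L$, its difference from the $M$-th partial sum is $O(\e^L)$ in $H^k$, in the variables $(t,y)$, for all large $M$. By Borel's lemma every sequence of profiles is the expansion of a family, unique up to a negligible one. The sequence is a \emph{formal solution} if this family satisfies \eqref{MHD}--\eqref{BC} up to negligible errors.

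Initial data are \emph{compatible} if they are the value at $t=0$ of a formal power series in $t$ that solves \eqref{MHD}--\eqref{BC}. This is necessary for a smooth solution to exist.

\subsection{The main result}

\begin{Thm}\label{main}
Assume \eqref{S} and \eqref{F}, and let $0<T<T^*$.
\begin{enumerate}
\item[(i)] There is a formal solution on $[0,T]$ such that $\varphi^m|_{t=0}=\delta_{m2}\varphi_0^2$ and the oscillating part of $\varphi^2$ solves \eqref{amp}.
\end{enumerate}
Fix any formal solution on $[0,T]$ with these initial values of the $\varphi^m$.
\begin{enumerate}
\item[(ii)] For small $\e$ there are compatible data that have the expansion \eqref{WKB} at $t=0$ and whose front is exactly \eqref{front0}.
\item[(iii)] For every family of compatible data that has the expansion \eqref{WKB} at $t=0$, there is $\e_0>0$ such that for $\e\le\e_0$ the problem \eqref{MHD}--\eqref{BC} has a unique $H^\infty$ solution on $[0,T]$. These solutions have the expansion \eqref{WKB} on $[0,T]$.
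\end{enumerate}
In particular, let the superscript $M$ denote the sums \eqref{WKB} stopped at $(U^M,V^M,\varphi^{M+1})$. Then, in the variables $(t,y)$ and for all $M\ge1$, $k\ge0$,
\[
\big\|(u_\e,B_\e,\e\nabla q_\e,V_\e,\e^{-1}\varphi_\e)-(u_\e^M,B_\e^M,\e\nabla q_\e^M,V_\e^M,\e^{-1}\varphi_\e^M)\big\|_{W^{k,\infty}}\le C_{M,k}\,\e^{M+1-k}.
\]
\end{Thm}

\begin{Rem}
The main theorem of \cite{SY} gives a formal solution under \eqref{H1}, for $\nu$ below an unspecified threshold, and with the further restrictions $\tau\ne0$ and $u^0\cdot\xi\ne0$. In that setting \eqref{S} and \eqref{F} hold. Parts (ii) and (iii) apply to the profiles of \cite{SY}, so any non-decaying component of those profiles (the rectification discussed there) is carried by exact solutions. Our proof does not use the construction of \cite{SY}.
\end{Rem}

The same method gives local existence. No smallness is required of the derivatives of the fields.

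\begin{Thm}\label{local}
Assume \eqref{S}. There is $\delta>0$ such that all compatible data with
\[
\|(u_0-u^0,B_0-B^0,H_0-H^0,E_0-E^0,\nabla'\varphi_0)\|_{L^\infty}\le\delta
\]
give a unique $H^\infty$ solution of \eqref{MHD}--\eqref{BC} on some interval $[0,T]$, $T>0$.
\end{Thm}

We do not claim that \eqref{S} is necessary for a fixed $\nu$. We do not treat the resonant case $(c^+)^2=(b^+)^2$ or times beyond $T^*$.

\section{The problem in a fixed domain}\label{s2}

Let $\Omega^\pm=\T^2\times\R^\pm$, $\Gamma=\{y_3=0\}$ and $\bn=(0,0,1)$. The index $j$ runs over $\{1,2\}$ and is summed when repeated. The symbol $\p$ stands for the derivatives in $(t,y)$, and $P$ removes the mean in $y'$. A vector field is \emph{solenoidal} if its divergence vanishes, and \emph{tangent} if its third component vanishes on $\Gamma$. The normal trace of a solenoidal $L^2$ field has zero mean. Hence the mean of $\varphi$ is constant in time, and after a vertical translation it is zero.

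\subsection{Unknowns and constraints}
Fix a radial $\chi\in C_c^\infty(\R^2)$ equal to $1$ near $0$, and extend the front by $\Phi=\chi(y_3D')\varphi$, where $D'=-i\nabla'$. The kernel of $\chi(y_3D')$ is bounded in $L^1$. From this and Plancherel's theorem,
\begin{equation}\label{ext}
\|\p^l\Phi\|_{L^\infty}\le C\|\p^l\varphi\|_{L^\infty},\quad
\|\Phi\|_{L^2(\Omega^\pm)}\simeq\|\varphi\|_{H^{-1/2}},\quad
\|\p_3^l\Phi\|_{L^2}\le C\|\varphi\|_{H^{l-1/2}} .
\end{equation}
Moreover $\Phi=\varphi$ and $\p_3\Phi=0$ on $\Gamma$. From now on $y$ is defined by $x=\Theta(t,y)=y+\Phi\bn$. We put
\[
J=1+\p_3\Phi,\qquad \p^\varphi_\mu=\p_\mu-J^{-1}\p_\mu\Phi\,\p_3\quad(\mu=t,1,2,3),\qquad Ag=(Jg_1,Jg_2,g_3-g_j\p_j\Phi).
\]
The $\p^\varphi_\mu$ are the physical derivatives, and $A=J(D\Theta)^{-1}$. Define
\begin{gather*}
(\bu,\bB,\bH,\bE)=(Au,AB,AH,AE),\qquad X_u=(\bu-\p_t\Phi\,\bn)/J,\qquad X_B=\bB/J,\\
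\sE=D\Theta^\top(E+\nu\p_t\Phi\,\bn\times H),\qquad \sH=D\Theta^\top(H-\nu\p_t\Phi\,\bn\times E).
\end{gather*}
Then $D_t:=\p^\varphi_t+u\cdot\nabla^\varphi=\p_t+X_u\cdot\nabla$ and $D_B:=B\cdot\nabla^\varphi=X_B\cdot\nabla$. A direct computation shows that the matrix taking $(\bH,\bE)$ to $(\sH,\sE)$ is symmetric. It is positive definite when $\p\Phi$ is small.

A \emph{state} is an $H^\infty$ vector $\cU=(\bu-u^0,\bB-B^0,\nabla q,\bH-H^0,\sE-E^0,\varphi)$ on $[0,T]$ such that
\begin{equation}\label{con}
\begin{gathered}
P\varphi=\varphi,\qquad\dv\bu=\dv\bB=\dv\bH=0,\\
\bu_3=\p_t\varphi,\qquad \bB_3=\bH_3=\sE_1=\sE_2=0\quad\text{on }\Gamma .
\end{gathered}
\end{equation}
The pressure is taken modulo functions of time. These constraints are \emph{linear}, so the states form a vector space $\cX$. The boundary constraints are equivalent to all of \eqref{BC} except the pressure balance. When $\p\varphi$ is small, a state determines all the fields above, and we set
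\begin{equation}\label{defF}
\begin{aligned}
\cF_1&=D_tu-D_BB+\nabla^\varphi q,\\
\cF_2&=\p_t\bB+\curl(\bB\times X_u)=A(D_tB-D_Bu),\\
\cF_3&=\nu\p_t\bH+\curl\sE=A(\nu\p^\varphi_tH+\curl^\varphi E),\\
\cF_4&=\nu\p_t\bE-\curl\sH=A(\nu\p^\varphi_tE-\curl^\varphi H+\nu\p_t\Phi\,\bn\dv^\varphi E),\\
\cF_5&=P\big(q-\tfrac12|H|^2+\tfrac12|E|^2\big)|_\Gamma .
\end{aligned}
\end{equation}
The second forms follow from \eqref{con} and the identities
\begin{gather*}
\dv(Ag)=J\dv^\varphi g,\qquad \curl(D\Theta^\top g)=A\curl^\varphi g,\\
\p_t(Ag)=A\big(\p_t^\varphi g+\curl^\varphi(g\times\p_t\Phi\,\bn)+\p_t\Phi\,\bn\dv^\varphi g\big).
\end{gather*}
By the first forms, $\cF=(\cF_1,\dots,\cF_5)$ takes values in the space $\cY$ of $H^\infty$ vectors $f$ such that $f_2,f_3$ are solenoidal and tangent and $Pf_5=f_5$. Also $\nu\p_t\dv\bE=\dv\cF_4$. Thus \eqref{MHD}--\eqref{BC} is equivalent to
\[
\cU\in\cX,\qquad \cF(\cU)=0,\qquad \dv\bE|_{t=0}=0,
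\]
the mean of the pressure balance fixing the free function of time in $q$. We write $\cX_0,\cY_0$ for the elements that vanish to infinite order at $t=0$, and we extend them by zero to $t<0$.

We shall use a projection $\Pi$ onto $\cX$. It replaces $\varphi$ by $P\varphi$ and applies the Leray projector (onto solenoidal tangent fields) to the perturbations of $\bu,\bB,\bH$. It then adds to $\bu$ the decaying harmonic gradient with normal trace $\p_tP\varphi$, and subtracts $e^{y_3}\chi(y_3D')(\sE_j|_\Gamma)$ from $\sE_j$. It is local in time, and
\begin{equation}\label{Pi}
\|\Pi\cU\|_{H^k}\le C_k\|\cU\|_{H^{k+1}} .
\end{equation}
If the three fields are already solenoidal, $\Pi$ only adds liftings of the defects in the boundary constraints.

\subsection{Admissible states}
Put $\sa(\cU)=(\bu-u^0,\bB-B^0,\bH-H^0,\sE-E^0,\p\varphi)$. The small constant $\delta_0$ below depends only on $\nu$ and the reference solution, and is fixed in Section~\ref{s3}.

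\begin{Def}
Let $0<\eta\le1$ and $K=(K_m)_{m\ge0}$. A state is \emph{$(\eta,K)$-admissible} if
\[
\|\sa\|_{L^\infty}<\delta_0,\qquad \|(\eta\p)^\beta(\p\sa,\nabla q)\|_{L^\infty}\le K_{|\beta|}\quad\text{for all }\beta .
\]
\end{Def}

Admissibility is preserved when $\eta$ decreases. We use the norms
\[
\|g\|_m^2=\sum_{|\beta|\le m}\|(\eta\p)^\beta g(t)\|_{L^2}^2,\qquad \nt{g}_m^2=\int_0^T\|g\|_m^2\,dt .
\]
Constants may depend on $m,K,T,\nu$ and the reference solution, but never on $\eta$. The map $\cF$ is smooth in the fields and in $\p\Phi$, and affine in their first derivatives and in $\nabla q$. Hence, at admissible states,
\begin{equation}\label{FF}
\nt{\cF'(\cU)\cV}_m\le C\sum_{|\beta|\le2}\nt{\p^\beta\cV}_m,\qquad
\|\cF''(\cU)[\cV,\cV]\|_{L^2}\le C\|\cV\|_{H^5}^2 .
\end{equation}

\section{The energy estimate}\label{s3}

Let $\cU$ be $(\eta,K)$-admissible. It need not solve any evolution equation. Let $\dot\cU\in\cX$ and $f=\cF'(\cU)\dot\cU$, and suppose that $\dv\dot\bE=\dv f_0$ for some $f_0\in H^\infty$. A dot denotes the variation at fixed $y$ induced by $\dot\cU$. We write $\psi=\dot\varphi$, $\Psi=\dot\Phi$, $z=(\dot u,\dot B,\dot H,\dot E)$, and
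\[
\cN_m=\|z\|_m+\|\p\Psi\|_m,\qquad \cS_m=\|(f_0,\p f_0,f_1,\dots,f_4)\|_m,\qquad \cM_m=\cN_m+\cS_m .
\]
For a tangential multi-index $\alpha$ we put $Z^\alpha=(\eta\p_t)^{\alpha_0}(\eta\p_1)^{\alpha_1}(\eta\p_2)^{\alpha_2}$ and $g^\alpha=Z^\alpha g$. Note that
\begin{equation}\label{null}
\dot Ag=(g_1\p_3\Psi,\,g_2\p_3\Psi,\,-g_j\p_j\Psi),\qquad \dv(\dot Ag)=\p_jg_j\,\p_3\Psi-\p_3g_j\,\p_j\Psi .
\end{equation}
Let $\mathbb Q$ be the orthogonal projection of $L^2(\Omega^+)$ onto the closure of $\nabla C_c^\infty(\Omega^+)$. Define
\begin{equation}\label{defw}
W=-\mathbb Q(\dot Au),\qquad \bv=A\dot u-W,\qquad w=\bv_3|_\Gamma=D_t\psi-W_3|_\Gamma .
\end{equation}
Since $\dot\bu=A\dot u+\dot Au$ is solenoidal, so is $\bv$, and $w$ has zero mean.

\begin{Prop}\label{energy}
Assume \eqref{S}. For every $m\ge0$ there is a quadratic functional $\cE_m(t)\ge0$ of $(\dot\cU,f_0)$ such that $\cE_m\le C\cM_m^2$ and
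\begin{gather}
\cN_m^2+\sum_{|\alpha|\le m}\|w^\alpha\|_{H^{-1/2}}^2\le C(\cE_m+\cS_m^2),\label{E1}\\
\frac{d}{dt}\cE_m\le C(\cE_m+\cS_m^2)+\sum_{|\alpha|\le m}\int_\Gamma f_5^\alpha\,w^\alpha\,dy'.\label{E2}
\end{gather}
\end{Prop}

\begin{proof}
For a quantity $g$ that is linear in $(\dot\cU,f_0)$, we write $g=\cO^0$ if $\|g(t)\|_{L^2}\le C\cM_m(t)$, and $g=\cO^1$ if both $g$ and $\p g$ are $\cO^0$. Functions are moved between $\Omega^+$ and $\Omega^-$ by even reflection.

\smallskip
\textbullet~\emph{The differentiated equations.}
The variation of $\p_\mu^\varphi g$ is $\p_\mu^\varphi\dot g-\p_\mu^\varphi\Psi\,\p_3^\varphi g$. Hence \eqref{con}, \eqref{defF} and \eqref{null} give
\begin{equation}\label{lin}
\begin{aligned}
&D_t\dot u-D_B\dot B+\nabla^\varphi\dot q=\cR,\qquad &&D_t\dot B-D_B\dot u=\cR,\\
&\nu\p_t^\varphi\dot H+\curl^\varphi\dot E=\cR,\qquad &&\nu\p_t^\varphi\dot E-\curl^\varphi\dot H=\cR,\\
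&\dv^\varphi\dot u,\ \dv^\varphi\dot B,\ \dv^\varphi\dot H,\ \dv^\varphi\dot E=\cR .
\end{aligned}
\end{equation}
Here $\cR$ is any linear combination of $z,\p\Psi,\p f_0,f_1,\dots,f_4$ with coefficients whose derivatives $(\eta\p)^\beta$ are all bounded. Thus $\|\cR\|_m\le C\cM_m$. On $\Gamma$, with $\nabla\psi=(\p_1\psi,\p_2\psi,0)$,
\begin{equation}\label{linbc}
\dot H\cdot N=H\cdot\nabla\psi,\qquad N\times\dot E-\nu\p_t\varphi\,\dot H=\nu\p_t\psi\,H+\nabla\psi\times E .
\end{equation}
The coefficients $a$ on the left of \eqref{lin} and in \eqref{linbc} are bounded, together with all $(\eta\p)^\beta\p a$. So for $|\alpha|\le m$ the commutator $[Z^\alpha,a]$ is a sum of terms $\eta\,a_\beta Z^\beta$ with $|\beta|<|\alpha|$ and all $(\eta\p)^\gamma a_\beta$ bounded. It follows that
\begin{equation}\label{comm}
[Z^\alpha,a]g=\cO^1,\qquad[Z^\alpha,a]\p g=\cO^0\qquad\text{for }g=z,\ \p\Psi .
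\end{equation}
For $m\ge1$ the first equation of \eqref{lin} gives
\begin{equation}\label{press}
\eta\|\nabla\dot q\|_{m-1}\le C\cM_m,
\end{equation}
so that $[Z^\alpha,\nabla^\varphi]\dot q=\cO^0$. Therefore $(z^\alpha,\dot q^\alpha,\psi^\alpha)$ satisfies \eqref{lin} with right-hand sides $\cO^0$, and \eqref{linbc} up to traces of $\cO^1$ terms. From now on we fix $\alpha$ and write $(b,h,e)=(\dot B^\alpha,\dot H^\alpha,\dot E^\alpha)$.

\smallskip
\textbullet~\emph{The plasma.}
The projection $\mathbb Q$ commutes with $Z^\alpha$ and $\p_t$, and $\mathbb Qg$ depends only on $\dv g$. By Fourier series in $y'$, $\|\nabla\mathbb Qg\|_{L^2}=\|\dv g\|_{L^2}$. So $W^\alpha$ and $\nabla W^\alpha$ are $\cO^0$ by \eqref{null}. The second formula of \eqref{null} also gives
\[
\dv\big((\p_t\dot A)u\big)=\dv\big(\p_t\Psi\,\ell\big),\qquad \ell=(-\p_3u_1,-\p_3u_2,\p_ju_j).
\]
Thus $\p_tW=-\mathbb Q(\dot A\,\p_tu+\p_t\Psi\,\ell)$, and $W^\alpha=\cO^1$. Consequently
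\[
v:=A^{-1}\bv^\alpha=\dot u^\alpha+\cO^1,\qquad w^\alpha=D_t\psi^\alpha+\cO^1|_\Gamma,\qquad \|w^\alpha\|_{H^{-1/2}}\le C\|\bv^\alpha\|_{L^2}\le C\cN_m .
\]
We have $D_tv-D_Bb+\nabla^\varphi\dot q^\alpha=\cO^0$ and $D_tb-D_Bv=\cO^0$. Multiply these equations by $Jv$ and $Jb$. The fields $X_u,X_B$ are tangent, and $Jv\cdot\nabla^\varphi\dot q^\alpha=\bv^\alpha\cdot\nabla\dot q^\alpha$. Hence
\begin{equation}\label{Ep}
\frac{d}{dt}\,\frac12\int_{\Omega^+}J(|v|^2+|b|^2)=\int_\Gamma\dot q^\alpha w^\alpha+O(\cM_m^2).
\end{equation}
On $\Gamma$ we have $\dot q^\alpha=f_5^\alpha+H\cdot h-E\cdot e+\cO^1$, modulo constants. The trace of an $\cO^1$ term is $O(\cM_m)$ in $H^{1/2}$, so it can be paired with $w^\alpha$. We obtain
\begin{equation}\label{Ep2}
\int_\Gamma\dot q^\alpha w^\alpha=\int_\Gamma f_5^\alpha w^\alpha+\int_\Gamma D_t\psi^\alpha(H\cdot h-E\cdot e)+\int_\Gamma\cO^1\cdot(h,e)+O(\cM_m^2).
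\end{equation}

\smallskip
\textbullet~\emph{The vacuum.}
Let $\omega$ be the reflection of $\nu u$ to $\Omega^-$, and let $\kappa=E_3+(\omega\times H)_3$. Define
\begin{equation}\label{rhoj}
\begin{aligned}
\rho&=\tfrac12(|h|^2+|e|^2)-\omega\cdot(e\times h)+\kappa\,e\cdot\nabla^\varphi\Psi^\alpha,\\
\mathbf j&=e\times h+(\omega\cdot h)h+(\omega\cdot e)e-\tfrac12(|h|^2+|e|^2)\omega-\kappa\big(\nu\p_t^\varphi\Psi^\alpha\,e+h\times\nabla^\varphi\Psi^\alpha\big).
\end{aligned}
\end{equation}
Solutions of the homogeneous Maxwell equations satisfy the energy and momentum laws, and also
\[
\nu\p_t(e\cdot\nabla\Psi)=\dv(\nu\p_t\Psi\,e+h\times\nabla\Psi)
\]
for any function $\Psi$. In our case the errors in these three laws are products of an $\cO^0$ term with $h$, $e$ or $\p\Psi^\alpha$. The first derivatives of $\omega$ and $\kappa$ are bounded. So $\nu\p_t^\varphi\rho+\dv^\varphi\mathbf j$ is $O(\cM_m^2)$ in $L^1$. In Appendix~\ref{A1} we compute that on $\Gamma$
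\begin{equation}\label{flux}
(\mathbf j-\rho\,\omega)\cdot N=\nu D_t\psi^\alpha(H\cdot h-E\cdot e)+\cO^1\cdot(h,e).
\end{equation}
Since $\omega\cdot N=\nu\p_t\varphi$, this gives
\begin{equation}\label{Ev}
\frac{d}{dt}\int_{\Omega^-}J\rho=-\int_\Gamma D_t\psi^\alpha(H\cdot h-E\cdot e)+\int_\Gamma\cO^1\cdot(h,e)+O(\cM_m^2).
\end{equation}

When we add \eqref{Ep} and \eqref{Ev}, the main boundary terms cancel. Apart from the term with $f_5$, there remains $\int_\Gamma R\cdot(h,e)$ with $R=\cO^1$. For $\Phi=0$ the eight vacuum equations in \eqref{lin} can be solved for the normal derivatives. The same holds for small $\delta_0$, so
\begin{equation}\label{norm}
\p_3(h,e)=\mathsf A_0\p_t(h,e)+\mathsf A_j\p_j(h,e)+\cO^0,
\end{equation}
where the matrices $\mathsf A_0,\mathsf A_j$ are smooth functions of $\p\Phi$. Integrating by parts,
\[
\int_\Gamma R\cdot(h,e)=\int_{\Omega^-}\p_3\big(R\cdot(h,e)\big)=\frac{d}{dt}\int_{\Omega^-}R\cdot\mathsf A_0(h,e)+O(\cM_m^2).
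\]
Thus
\begin{equation}\label{Ea}
\begin{gathered}
\cE^\alpha:=\frac12\int_{\Omega^+}J(|v|^2+|b|^2)+\int_{\Omega^-}\big(J\rho-R\cdot\mathsf A_0(h,e)\big)\\
\text{satisfies}\qquad\frac{d}{dt}\cE^\alpha=\int_\Gamma f_5^\alpha w^\alpha+O(\cM_m^2).
\end{gathered}
\end{equation}

\smallskip
\textbullet~\emph{Coercivity.}
By \eqref{con} and \eqref{null} the fields
\[
\tilde v=(\dot\bu-\dot Au^0)^\alpha,\quad\tilde b=(\dot\bB-\dot AB^0)^\alpha,\quad\tilde h=(\dot\bH-\dot AH^0)^\alpha,\quad\tilde e=(\dot\bE-f_0)^\alpha
\]
are solenoidal. The first three have the normal traces $(\p_t+u^0\cdot\nabla)\psi^\alpha$, $B^0\cdot\nabla\psi^\alpha$ and $H^0\cdot\nabla\psi^\alpha$. Using $\dot AE^0=0$ and \eqref{comm},
\[
(\tilde v,\tilde b,\tilde h,\tilde e)=z^\alpha+O(\delta_0)\big(|z^\alpha|+|\nabla\Psi^\alpha|\big)+\cO^1,
\]
and the constant in $O(\delta_0)$ is independent of $\alpha$, $m$ and $K$.

Consider the first two integrals in \eqref{Ea} without the term in $R$, with the coefficients frozen at the reference solution and evaluated on the tilde fields. By Lemma~\ref{coer}, this form controls $\|(\tilde v,\tilde b,\tilde h,\tilde e)\|_{L^2}^2+\|\psi^\alpha\|_{H^{1/2}}^2$. It then also controls $\|\p_t\psi^\alpha\|_{H^{-1/2}}^2$, through the normal trace of $\tilde v$, and hence $\|\p\Psi^\alpha\|^2_{L^2}$ by \eqref{ext}. We now fix $\delta_0$ small enough to absorb the $O(\delta_0)$ errors. Young's inequality gives
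\[
\cE^\alpha+\lambda\|R_\alpha\|_{L^2}^2\ge c\big(\|z^\alpha\|_{L^2}^2+\|\p\Psi^\alpha\|_{L^2}^2\big),
\]
where $R_\alpha$ is the list of the $\cO^1$ terms met above, $c>0$, and $\lambda$ is large. Adding this term is harmless, because $\frac{d}{dt}\|R_\alpha\|_{L^2}^2=O(\cM_m^2)$ by the definition of $\cO^1$.

\smallskip
\textbullet~\emph{Normal derivatives.}
Let $m\ge1$ and $(\zeta,\zeta')=\eta(\curl^\varphi\dot u,\curl^\varphi\dot B)$. Taking the curl of the first line of \eqref{lin} removes the pressure. It shows that $D_t\zeta-D_B\zeta'$ and $D_t\zeta'-D_B\zeta$ are $O(\cM_m)$ in the norm $\|\cdot\|_{m-1}$. This symmetric system involves only tangent vector fields. Therefore $\frac{d}{dt}\|(\zeta,\zeta')\|_{m-1}^2\le C\cM_m^2$. We set
\[
\cE_m=\sum_{|\alpha|\le m}\big(\cE^\alpha+\lambda\|R_\alpha\|_{L^2}^2\big)+\|(\zeta,\zeta')\|_{m-1}^2,
\]
omitting the last term if $m=0$.

The plasma divergences and curls, together with the vacuum equations, express $\eta\p_3z$ through $\eta\p_tz$, $\eta\p_jz$, $\zeta$, $\zeta'$ and $\eta\cR$. By \eqref{ext}, the normal derivatives of $\p\Psi$ are bounded by its tangential ones. An induction on the order, and then on the number of normal derivatives, gives \eqref{E1}. Then \eqref{E2} follows from \eqref{Ea}.
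\end{proof}

\section{Solving the linearized problem}\label{s4}

\begin{Thm}\label{linear}
Assume \eqref{S}, and let $\cU$ be $(\eta,K)$-admissible. Then $\cF'(\cU):\cX_0\to\cY_0$ is bijective, and
\begin{equation}\label{inv}
\nt{\dot\cU}_m\le C\eta^{-2}\nt{\cF'(\cU)\dot\cU}_{m+2}\qquad\text{for all }m\ge0 .
\end{equation}
The estimate holds with the same constant on every interval $[0,t]$, $t\le T$.
\end{Thm}

\begin{proof}
For $\dot\cU\in\cX_0$ we can take $f_0=\nu^{-1}\int_0^tf_4$. Then \eqref{E1}, \eqref{E2} and Gronwall's lemma bound $\cM_{m+1}$ in $L^2(0,T)$ by $C\eta^{-1}\nt{f}_{m+2}$. With \eqref{press} this proves \eqref{inv}.

It remains to prove surjectivity. No uniformity is needed for this, so we take $\eta=1$.

We first extend the coefficients to $t\in\R$. Extend $\cU$ smoothly in time and apply $\Pi$. The bound $\|\sa\|_{L^\infty}<\delta_0$ persists on an open interval $I\supset[0,T]$. Let $s:\R\to I$ be smooth, with $s(t)=t$ on $[0,T]$, $0\le s'\le1$, and $s'=0$ for large $|t|$. Replace $\cU(t)$ by $\cU(s(t))$ and multiply $\bu-u^0$ by $s'$. The result satisfies \eqref{con} and is admissible on $\R$. We also extend $f\in\cY_0$ beyond $T$, with compact support in time.

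\smallskip
\noindent\emph{1) The problem with a prescribed front.}
We claim that, given $\psi$ and $f_1,\dots,f_4$ vanishing in the past, the first four equations have a solution with front $\psi$ that vanishes in the past. After subtracting $\Pi(0,\dots,0,\psi)$ we may assume $\psi=0$. The two regions then decouple.

In the plasma we argue as in \cite{S93}. Let $\mathscr L_Xg=X\cdot\nabla g-g\cdot\nabla X+g\dv X$ and $G=J^{-1}AA^\top$. The equations are
\[
\p_t\dot\bu+\mathscr L_{X_u}\dot\bu-\mathscr L_{X_B}\dot\bB+G\nabla\dot q=\mathsf C(\dot\bu,\dot\bB)+Af_1,\qquad
\p_t\dot\bB+\mathscr L_{X_u}\dot\bB-\mathscr L_{X_B}\dot\bu=f_2,
\]
with a smooth matrix $\mathsf C$. Let $\mathbb P_G(t)$ be the projection onto solenoidal tangent fields along the fields $G\nabla\dot q$. It is bounded on every $H^k$, by elliptic regularity for the Neumann problem. The equations become
\[
(\p_t+\mathscr L_{X_u\mp X_B})(\dot\bu\pm\dot\bB)=\mathbb P_G\big(\mathsf C(\dot\bu,\dot\bB)+Af_1\big)\pm f_2 .
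\]
The propagators of the left-hand sides are the Piola transforms by the flows of tangent vector fields. They are bounded on $H^k$ and preserve solenoidal tangent fields. Duhamel's formula and Picard iteration give a smooth solution.

In the vacuum, $(\dot\sH,\dot\sE)$ solves a symmetric hyperbolic system with a constant boundary matrix and the maximal conservative condition $\dot\sE_1=\dot\sE_2=0$. For a smooth source vanishing in the past, such a problem has a unique solution vanishing in the past, and all its derivatives in $(t,y')$ are in $L^2$ locally in time \cite{R}. The equations give $\dv\dot\bH=0$, $\dot\bH_3|_\Gamma=0$ and $\nu\p_t\dv\dot\bE=\dv f_4$. The normal derivatives then follow as in \eqref{norm}; see also \cite{Sp}. This proves the claim.

The solution is unique by Proposition~\ref{energy}, since $w=0$ when $\psi=0$. By the claim we may assume from now on that $f_1=\dots=f_4=0$ and $f_0=0$.

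\smallskip
\noindent\emph{2) The equation on the interface.}
In \eqref{defw} we have $W_3|_\Gamma=\mathcal K(t)\psi$, where $\mathcal K$ is smooth in $t$ and bounded on $H^{k+1/2}(\T^2)$ for $k\ge0$. The function $u_j\p_j\psi-\mathcal K\psi$ is the normal trace of a solenoidal field, so it has zero mean. Hence, for $w\in C_c^\infty(\R\times\T^2)$ of zero mean in $y'$, the transport equation $D_t\psi-\mathcal K\psi=w$ has a unique solution of zero mean that vanishes in the past. Let $\dot\cU[w]$ be given by step 1, and put $\mathcal Aw=\cF_5'(\cU)\dot\cU[w]$. We must solve $\mathcal Aw=f_5$.

Let $\mathcal H^k=e^{\gamma t}H^k$, restricted to zero mean in $y'$ for functions on $\R\times\T^2$, with the scalar product
\[
(g,g')_k=\sum_{|\alpha|\le k}\iint e^{-2\gamma t}\,\p^\alpha g\,\p^\alpha g' .
\]
The transport estimate for $\psi$, and Proposition~\ref{energy} applied to $\dot\cU[w]-\Pi(0,\dots,0,\psi)$, give an integer $r$ independent of $k$ such that
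\[
\|\dot\cU[w]\|_{\mathcal H^k}+\|\mathcal Aw\|_{\mathcal H^k}\le C\|w\|_{\mathcal H^{k+r}}\qquad\text{for }\gamma\ge\gamma_k .
\]
Fix $m\ge r+4$ and then a large $\gamma$. Both maps extend by density. Integrating \eqref{E2} for $\dot\cU[w]$ against $e^{-2\gamma t}$, and using \eqref{E1}, we get
\begin{equation}\label{co}
(\mathcal Aw,w)_m\ge c\|w\|_{\mathcal H^{m-1}}^2\qquad\text{for }w\in\mathcal H^{m+r}.
\end{equation}
For $\mu>0$ the Lax--Milgram lemma gives $w_\mu\in\mathcal H^{m+r}$ with
\[
\mu(w_\mu,w')_{m+r}+(\mathcal Aw_\mu,w')_m=(f_5,w')_m\qquad\text{for all }w'\in\mathcal H^{m+r}.
\]
By \eqref{co}, $\|w_\mu\|_{\mathcal H^{m-1}}\le C\|f_5\|_{\mathcal H^{m+1}}$. Let $w$ be a weak limit point as $\mu\to0$. For $w'\in\bigcap_k\mathcal H^k$ we have $(\cdot,w')_k=(\cdot,L_kw')_0$, where $e^{-\gamma t}L_ke^{\gamma t}$ is a positive elliptic Fourier multiplier. So $L_k$ is a bijection of $\bigcap_k\mathcal H^k$. In the limit, $(\mathcal Aw-f_5,L_mw')_0=0$ for all such $w'$. That is, $\mathcal Aw=f_5$.

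We have found a solution $\dot\cU\in\mathcal H^{m-1-r}$, and \eqref{E2} with index $0$ holds for it by density. For $t<0$ we have $\cE_0'\le C\cE_0$, while $e^{-2\gamma t}\cE_0$ is integrable and $2\gamma>C$. Hence $\dot\cU=0$ for $t<0$. The same inequality shows that the solution does not depend on $m$ or $\gamma$. Its restriction to $t\le T$ therefore belongs to $\cX_0$.
\end{proof}

\section{From approximate to exact solutions}\label{s5}

We assume \eqref{S} throughout this section.

\subsection{The Newton scheme}

\begin{Prop}\label{newton}
Let $\cU_\e$ be $(\e,K)$-admissible, with a fixed $K$ and $\|\sa(\cU_\e)\|_{L^\infty}\le\delta_0/2$. Let $f_\e\in\cY_0$ be negligible. Then for small $\e$ there is a negligible $\cV_\e\in\cX_0$ with $\cF(\cU_\e+\cV_\e)=\cF(\cU_\e)+f_\e$.
\end{Prop}

\begin{proof}
There is a Schwartz function supported in $[0,\infty)$, with integral one, whose higher moments all vanish \cite{D}. Let $S_\eta$ be the convolution with it at scale $\eta$ in each variable, oriented towards the past in $t$ and away from $\Gamma$ in $y_3$. It preserves gradients and vanishing for $t<0$. It is bounded on $H^k$, and
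\[
\|S_\eta g\|_{H^k}\le C\eta^{-k}\|g\|_{L^2},\qquad\|S_\eta g-g\|_{H^k}\le C\eta^l\|g\|_{H^{k+l}} .
\]
We drop the index $\e$. Put $\eta_0=\e$, $\eta_{n+1}=\eta_n^{5/4}$, $\cV_0=0$, and
\begin{gather*}
r_n=\cF(\cU+\cV_n)-\cF(\cU)-f,\qquad \cW_n=-\cF'(\cU+\cV_n)^{-1}r_n,\\
d_n=\Pi S_{\eta_{n+1}}\cW_n,\qquad \cV_{n+1}=\cV_n+d_n .
\end{gather*}
Let $\rho_n=\|r_n\|_{L^2}$. We prove by induction that, for small $\e$,
\begin{equation}\label{ind}
\rho_n\le\eta_n^{40},\qquad\|\cW_l\|_{L^2}\le\eta_{l+1}^8\quad\text{for }l<n .
\end{equation}
This holds for $n=0$. Assume it for some $n$. By \eqref{Pi},
\[
\|\cV_n\|_{H^k}\le C_k\sum_{1\le l\le n}\eta_l^{7-k}\le C_k\,\e\,\eta_n^{-(k-6)_+}.
\]
By Sobolev's embedding, the states $\cU+s\cV_n$, $0\le s\le1$, are $(\eta_n,K')$-admissible, with $K'$ independent of $n$ and $\e$. By \eqref{FF}, $\nt{r_n}_m\le C_m$ at the scale $\eta_n$, for every $m$. Interpolating between the orders $0$ and $10m$ gives $\nt{r_n}_m\le C_m\rho_n^{9/10}$. So Theorem~\ref{linear} yields
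\begin{equation}\label{Wn}
\|\cW_n\|_{H^k}\le C_k\,\eta_n^{-k-2}\rho_n^{9/10}\qquad\text{for all }k .
\end{equation}
In particular $\|\cW_n\|_{L^2}\le C\eta_n^{34}\le\eta_{n+1}^8$, and the segment from $\cU+\cV_n$ to $\cU+\cV_{n+1}$ is admissible. Since $\Pi\cW_n=\cW_n$,
\[
\|d_n\|_{H^5}\le C\eta_n^{-8}\rho_n^{9/10},\qquad
\|d_n-\cW_n\|_{H^2}\le C_l\,\eta_{n+1}^l\|\cW_n\|_{H^{l+3}}\le C_l\,\eta_n^{l/4-5}.
\]
Taylor's formula and \eqref{FF} now give
\begin{equation}\label{rec}
\rho_{n+1}\le C\eta_n^{-16}\rho_n^{9/5}+C_L\eta_n^L\qquad\text{for every }L .
\end{equation}
Hence $\rho_{n+1}\le C\eta_n^{56}\le\eta_{n+1}^{40}$, which closes the induction.

Suppose that $\rho_n\le C_M\eta_n^M$ for all $n$ and $\e$, with $M\ge40$. Since $\frac45(\frac95M-16)\ge M+1$ and $f$ is negligible, \eqref{rec} gives the same bound with $M+1$. It therefore holds for every $M$. By \eqref{Wn}, $\|d_n\|_{H^k}\le C_{k,M}\eta_n^M$ for all $k$ and $M$. So $\cV=\sum d_n$ converges in $\cX_0$, is negligible, and solves the equation.
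\end{proof}

\subsection{Compatibility of the initial data}
Let $\cZ=(\varphi,\bu,\bB,\bH,\bE)$. The equation $\cF_1=0$ has the form $\p_t\bu=G_1-G\nabla q$, where $G=J^{-1}AA^\top$, and $G_1$ depends on $\bu,\bB,\Phi,\p_t\Phi$ and their space derivatives. So $q$ is the unique solution with $\nabla q\in L^2$ of the Dirichlet problem
\[
\dv(G\nabla q)=\dv G_1,\qquad q|_\Gamma=\tfrac12(|H|^2-|E|^2).
\]
Together with $\p_t\varphi=\bu_3|_\Gamma$ and $\cF_2=\cF_3=\cF_4=0$, this is a closed system
\begin{equation}\label{ODE}
\p_t\cZ=\mathcal G(\cZ).
\end{equation}
It determines a unique formal Taylor series from $\cZ(0)$. The series preserves the four divergences and the mean of $\varphi$. It preserves $\bB_3|_\Gamma=0$, because $\p_t\bB_3+\p_j(\bB_3X_{u,j})=0$ on $\Gamma$. If $\sE_j|_\Gamma=0$ to all orders, it also preserves $\bH_3|_\Gamma=0$. Thus solenoidal data with $\bB,\bH$ tangent are compatible if and only if
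\begin{equation}\label{Ck}\tag{C$_k$}
\p_t^k\sE_1=\p_t^k\sE_2=0\qquad\text{on }\Gamma\text{ at }t=0
\end{equation}
for all $k\ge0$.

\begin{Lem}\label{jets}
Change $(\bH,\bE)|_{t=0}$ by solenoidal fields whose horizontal components are $y_3^k\,c(y')/k!+O(y_3^{k+1})$, with $c(y')\in\R^4$, and whose vertical components are $O(y_3^{k+1})$. Then the conditions of order less than $k$ are unchanged, and $\p_t^k(\sH_j,\sE_j)|_\Gamma$ changes by $\mathsf M_k\,c$. Here $\mathsf M_k$ is an invertible matrix that depends smoothly on $\p\varphi(0,y')$.
\end{Lem}

\begin{proof}
An induction on the number of time derivatives in \eqref{ODE} shows that the following are unchanged at $t=0$: the traces of $\p_t^i\p_3^l(\bH,\bE)$ for $i+l<k$; $\p_t^iq$ for $i<k$; $\p_t^i(\bu,\bB)$ for $i\le k$; and $\p_t^i\varphi$ for $i\le k+1$. So only the terms with $k$ normal derivatives contribute to the change.

In the Maxwell equations, $\p_3$ occurs only in the horizontal components, through the invertible map $\mathsf J(h,e)=\nu^{-1}(-\bn\times e,\bn\times h)$ of $\R^4$. Let $\mathsf M$ be the horizontal block of the matrix taking $(\bH,\bE)$ to $(\sH,\sE)$. It is positive definite, and $\mathsf M_k=\mathsf M(\mathsf J\mathsf M)^k$.
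\end{proof}

By Lemma~\ref{jets} we can choose $c_0,c_1,\dots$ successively so that all the conditions \eqref{Ck} hold. To realize these changes, we take by Borel's lemma horizontal fields $a$, compactly supported in $y_3$, with the Taylor series $\sum c_ky_3^{k+1}/(k+1)!$. We then add the solenoidal tangent fields $(\p_3a,-\p_ja_j)$ to $\bH$ and $\bE$. Borel's lemma is valid with values in any Fr\'echet space, in particular in the space of negligible families.

\begin{Thm}\label{stab}
Let $\cU^a_\e$ be $(\e,K)$-admissible on $[0,T]$, with a fixed $K$ and $\|\sa(\cU^a_\e)\|_{L^\infty}\le\delta_0/4$. Suppose that $\cF(\cU^a_\e)$ is negligible, and that $\bE^a_\e(0)$ differs from a solenoidal field by a negligible one. Then, for small $\e$:
\begin{enumerate}
\item[(i)] there are compatible data with front $\varphi^a_\e(0)$ that differ negligibly from $\cZ^a_\e(0)$;
\item[(ii)] all compatible data that differ negligibly from $\cZ^a_\e(0)$ give a unique $H^\infty$ solution $\cU_\e$ on $[0,T]$, and $\cU_\e-\cU^a_\e$ is negligible.
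\end{enumerate}
\end{Thm}

\begin{proof}
The Dirichlet problem for $q$ is uniformly elliptic, and its $H^k$ estimates have constants that are polynomial in the $C^k$ norms of $G$. So $\cZ^a_\e$ solves \eqref{ODE} up to a negligible error. For the same reason, and by induction on the order, the following holds. If some data differ negligibly from $\cZ^a_\e(0)$, then each coefficient of their formal series differs negligibly from the corresponding Taylor coefficient of $\cZ^a_\e$, and likewise for $\nabla q$.

To prove (i), start from $\cZ_\e^a(0)$, make $\bE$ solenoidal, and apply the construction above. The state $\cU^a_\e$ satisfies \eqref{Ck}. So at each stage the defect in \eqref{Ck} is negligible, and therefore $c_k$ is negligible. The resulting data have the required properties.

To prove (ii), let $\mathcal D_\e$ be a negligible Borel sum in $t$ of the difference between the formal series of the data and the Taylor series of $\cU^a_\e$. Both series satisfy \eqref{con}, so $\Pi\mathcal D_\e$ has the same Taylor series as $\mathcal D_\e$. Put $\tilde\cU_\e=\cU_\e^a+\Pi\mathcal D_\e$. This state is admissible and takes the given data, and $\cF(\tilde\cU_\e)$ is a negligible element of $\cY_0$. Proposition~\ref{newton} with $f_\e=-\cF(\tilde\cU_\e)$ gives the solution.

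For uniqueness, fix $\e$. Let $\cU$ be this solution, and suppose that a second $H^\infty$ solution agrees with it exactly up to a time $t_1<T$. By \eqref{ODE} their difference $\cV$ vanishes to infinite order at $t_1$. For $t-t_1$ small, \eqref{inv} with $\eta=1$, Taylor's formula and interpolation give, with norms over the times $(-\infty,t)$,
\[
\|\cV\|_{L^2}\le C\|\cF'(\cU)\cV\|_{H^2}\le C\|\cV\|_{H^7}^2\le C\|\cV\|_{L^2}^{3/2}\|\cV\|_{H^{28}}^{1/2}.
\]
The norms tend to $0$ as $t\downarrow t_1$. So $\cV$ vanishes slightly beyond $t_1$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Borel's lemma and $\Pi$ give a state $\cU$ with the formal series of the data, so that $\cF(\cU)\in\cY_0$. If $\delta$ is small, then $\|\sa(\cU)\|_{L^\infty}\le\delta_0/2$ on a short interval, and $\cU$ is $(1,K)$-admissible there for some $K$. Let $\chi_0\in C_c^\infty(\R)$ equal $1$ on $[0,1]$. The family $f_\e=-\chi_0(t/\e)\cF(\cU)$ is negligible. For one small $\e$, Proposition~\ref{newton} gives a solution on $[0,\e]$. Uniqueness was proved above.
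\end{proof}

The next lemma will determine the slow parts of the correctors.

\begin{Lem}\label{slow}
Let $f\in\cY$ and $g\in H^\infty$ satisfy $\dv(\nu\p_tg-f_4)=0$. Then there is $\dot\cU\in\cX$ with $\cF'(0)\dot\cU=f$, $\dv\dot\bE=\dv g$ and $\psi|_{t=0}=0$.
\end{Lem}

\begin{proof}
The system \eqref{ODE} and Lemma~\ref{jets} have the same form for this linear problem; the sources only add known terms. Start from the data that vanish except for $\dot\bE=g(0)$, and modify the vacuum fields so that all the conditions \eqref{Ck} hold. As $f\in\cY$, the formal series satisfies \eqref{con}. Borel's lemma and $\Pi$ then reduce the problem to one with a source in $\cY_0$, which Theorem~\ref{linear} solves. Finally, $\dv(\dot\bE-g)$ is constant in time and vanishes at $t=0$.
\end{proof}

\section{Solving the WKB cascade}\label{s6}

We assume \eqref{S} and \eqref{F}. The division into a fast problem, fast means, slow means and an amplitude equation follows \cite{PC,SY}. Since our approximate solutions satisfy \eqref{con} exactly, the compatibility conditions on the source terms will be automatic. We put $\cF_0=\dv\bE$.

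\subsection{Orders}
A \emph{slow profile} is an $H^\infty$ function of $(t,y)$. A \emph{layer profile} is a smooth function of $(t,y',Y_3,\theta)$ that decays exponentially in $Y_3$ with all its derivatives. A family on $\Omega^\pm$ \emph{has order $m$} if it has an expansion $\sum_{l\ge m}\e^l(\underline a^l+a^l_\star)$ with slow profiles $\underline a^l$ and layer profiles $a^l_\star$. On $\Gamma$ the coefficients are smooth functions of $(t,y',\theta)$. The coefficients are uniquely determined. The words \emph{mean} and \emph{oscillating part} now refer to $\theta$.

Such expansions are stable under $\e\p$, traces, products and smooth functions; in the product of a slow and a layer profile one expands the slow factor in $y_3=\e Y_3$. The extension $\chi(y_3D')$ and the liftings in $\Pi$ preserve the order. Indeed, on the mode $k\ne0$ they act by their symbol at $k\xi/\e+D'$, which we expand by Taylor's formula.

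A \emph{state of order $m$} is a family in $\cX$ whose fields, including $q$, have order $m$, and whose front is $\e^m\bar\psi(t,y')$ plus a family of order $m+1$. Then $\p\Phi$ has order $m$.

\subsection{The fast problem}
Let $\nabla_f=(\xi\p_\theta,\p_{Y_3})$. A layer profile $(u,B,q,H,E)$ \emph{satisfies the fast constraints} if $\dv_fu=\dv_fB=\dv_fH=0$ and if, at $Y_3=0$, the components $u_3,B_3,H_3$ and the oscillating parts of $E_1,E_2$ vanish.

Such a profile is the leading layer profile of a state of any given order $m$ with zero front. To see this, let $\dv_fg=0$ and let $a$ be the decaying primitive in $Y_3$ of $(g_1,g_2)$. The family $\e^{m+1}(\p_3a,-\p_ja_j)$ is solenoidal and has the leading term $\e^mg$. We do this for $u,B,H$ and apply $\Pi$. At order $m$, this only adds a slow lifting of the means of $E_1,E_2$.

The fast problem is
\begin{equation}\label{fast}
\begin{gathered}
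\p_\theta(c^+u-b^+B)+\nabla_fq=R_1,\qquad\p_\theta(c^+B-b^+u)=R_2,\\
\nu\tau\p_\theta H+\curl_fE=R_3,\qquad\nu\tau\p_\theta E-\curl_fH=R_4,\qquad\dv_fE=R_0 .
\end{gathered}
\end{equation}

\begin{Lem}\label{lfast}
Let $R_0,\dots,R_4$ be layer profiles such that
\begin{equation}\label{fcomp}
\dv_fR_2=\dv_fR_3=0,\quad\dv_fR_4=\nu\tau\p_\theta R_0,\quad R_2\cdot\bn=R_3\cdot\bn=0\ \text{ at }Y_3=0 .
\end{equation}
Then the oscillating part of \eqref{fast} has a unique solution that satisfies the fast constraints. The mean of \eqref{fast} has such a solution if the horizontal components of $R_1,R_2$ have zero mean.
\end{Lem}

\begin{proof}
By \eqref{fcomp} and decay, the vertical components of $R_2,R_3,R_4$ have zero mean. So the means of $q,H_1,H_2,E$ are found by integration in $Y_3$, and the other means can be taken to be zero.

Consider a mode $k\ne0$, in axes where $\xi=(1,0)$. The Helmholtz decomposition of $R_1$ determines $q$. The remaining system for $(u,B)$ is algebraic, with solenoidal tangent right-hand sides and determinant proportional to $(c^+)^2-(b^+)^2\ne0$.

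In the vacuum, we subtract from $E$ a gradient whose potential vanishes at $Y_3=0$, and reduce to $R_0=0$. Write the components $(1,3)$ of $H,R_3,E,R_4$ in the form $(\p_{Y_3}g,-ikg)$, with $g=a,r,a',r'$ respectively. Then $r(0)=0$. The problem is equivalent to $E_2=ik\nu\tau a-r$, $H_2=r'-ik\nu\tau a'$ and
\begin{align*}
(k^2\sigma^2-\p_{Y_3}^2)a&=R_{4,2}+ik\nu\tau r,& a(0)&=0,\\
(k^2\sigma^2-\p_{Y_3}^2)a'&=ik\nu\tau r'-R_{3,2},& \p_{Y_3}a'(0)&=0 .
\end{align*}
All the Green functions involved are bounded by $Ce^{-\sigma|k||Y_3-Y_3'|}$. So the modes sum to layer profiles.
\end{proof}

\subsection{The leading amplitude}
Linearize the steady waves of Appendix~\ref{A3}. For each frequency with $\nu|\tau'|<|\xi'|$ this gives a solution of $\cF_0'(0)\dot\cU=\dots=\cF_4'(0)\dot\cU=0$ and of \eqref{con}, with the front $e^{i(\tau't+\xi'\cdot y')}$. It depends smoothly on the frequency, and its pressure jump is $\Delta(\tau',\xi')$ times the front.

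Let $\phi(t,y',\theta)$ have zero mean. Apply this solution, as a symbol, to the $k$-th mode of $\e^2\phi$ at the frequency $k(\tau,\xi)/\e-i\p_{t,y'}$. Expand by Taylor's formula, sum by Borel's lemma, and apply $\Pi$, which makes only a negligible change. We obtain a state $\cW_\e[\phi]$ of order one. It has no slow profiles, all its layer profiles have zero mean, and $\cF_l'(0)\cW_\e[\phi]$ is negligible for $l\le4$. Since $\Delta(\tau,\xi)=0$,
\begin{equation}\label{mode}
\cF_5'(0)\cW_\e[\phi]=\e^2\mathscr H(\p_\tau\Delta\,\p_t+\nabla_\xi\Delta\cdot\nabla')\phi+(\text{order }3),
\end{equation}
where $\mathscr H$ is the multiplier $-i\sgn k$.

For a state $\cU=\cW_\e[\phi]+(\text{a state of order }2)$, the induction assumption is:
\begin{itemize}
\item[H($m$):] $\cF_0(\cU),\dots,\cF_4(\cU)$ have order $m$, and $\cF_5(\cU)=\e^m\bar R_5(t,y')+(\text{order }m+1)$.
\end{itemize}
Let $\underline R+R_\star$ be the coefficient of $\e^m$ in $(\cF_0,\dots,\cF_4)$. Let $R_5^\sharp$ be the oscillating part of the coefficient of $\e^{m+1}$ in $\cF_5$.

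We know that $\cF(\cU)\in\cY$ and $\nu\p_t\cF_0=\dv\cF_4$. At leading order these relations give the divergence conditions in \eqref{fcomp} for $R_\star$, and their analogues for $\underline R$. In particular, the vertical components of $R_{2,\star}$ and $R_{3,\star}$ have zero mean. So the tangency conditions hold for $R_\star$ and for $\underline R$ separately. Thus $R_\star$ satisfies \eqref{fcomp}, and $(\underline R_1,\dots,\underline R_4,\bar R_5)\in\cY$. Moreover $\underline R_0=\dv g$, where $g$ is the slow profile of order $m$ of $\bE$, and $\dv(\nu\p_tg-\underline R_4)=0$.

There are three \emph{obstructions} to passing from H($m$) to H($m+1$):
\begin{enumerate}
\item[(O1)] the slow residual $(\underline R,\bar R_5)$;
\item[(O2)] the means of the horizontal components of $R_{1,\star}$ and $R_{2,\star}$;
\item[(O3)] $R_5^\sharp-(q-H^0\cdot H+E^0\cdot E)|_{Y_3=0}$, where $(u,B,q,H,E)$ is the oscillating solution of \eqref{fast} with the source $R_\star$.
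\end{enumerate}
If all three vanish, take a state of order $m+1$ whose leading layer profile solves \eqref{fast} with the source $R_\star$. Subtracting it from $\cU$ gives H($m+1$).

Adding any state of order $m+1$ preserves H($m$) and does not change the obstructions. This is clear for $\e^m\cW_\e[\psi]$, by \eqref{mode}. After subtracting such a term, the leading layer profile of the added state satisfies the fast constraints. It then changes $R_\star$ by the left-hand side of \eqref{fast}, and the assertion follows from the uniqueness in Lemma~\ref{lfast}.

\begin{Lem}\label{lead}
The state $\cW_\e[\phi]$ satisfies {\rm H(1)}. Its obstructions {\rm(O1)} and {\rm(O2)} vanish, and {\rm(O3)} equals
\[
\mathscr O[\phi]=\mathscr H(\p_\tau\Delta\,\p_t+\nabla_\xi\Delta\cdot\nabla')\phi+(1+\sigma)\big((b^+)^2-(c^+)^2\big)\mathcal Q(\phi),
\]
where $\widehat{\mathcal Q(\phi)}(k)=\sum_{k_1+k_2=k}\Lambda(k_1,k_2)\widehat\phi(k_1)\widehat\phi(k_2)$. In particular, $\mathscr O[\phi]=0$ is equation \eqref{amp}.
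\end{Lem}

\begin{proof}
The linear terms are given by \eqref{mode}. The quadratic terms have order $1$ in the interior and order $2$ on $\Gamma$, and they have no slow part. This gives H(1) and the vanishing of (O1).

At leading order the quadratic terms contain no derivative in $(t,y')$. So it suffices to compute their contribution for $\phi=\phi(\theta)$. In that case the steady wave of Appendix~\ref{A3} with the front $\e^2\phi$ differs from $\cW_\e[\phi]$ by a state of order $2$, and therefore has the same obstructions. It satisfies $\cF_0=\dots=\cF_4=0$, and its pressure jump is given by \eqref{jump}. This proves the lemma.
\end{proof}

We take for $\phi$ the solution of \eqref{amp} on $[0,T]$. Then all obstructions vanish, and we reach H(2).

\subsection{The correctors}
Assume H($m$) with $m\ge2$. We add three states of order $m$. Each of them changes the residuals, at the orders that enter the obstructions, only through $\cF'(0)$ and through its product with the leading profile of $\cW_\e[\phi]$.

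\smallskip
\noindent\emph{1) The slow means.} Lemma~\ref{slow} gives a state $\dot\cU$, independent of $\e$ and with zero initial front, such that adding $\e^m\dot\cU$ removes (O1). The product terms have order $m$ in the interior and order $m+1$ on $\Gamma$. So H($m$) is preserved.

\smallskip
\noindent\emph{2) The fast means.} Let $\bar u,\bar B$ be horizontal layer profiles independent of $\theta$. They satisfy the fast constraints and the homogeneous system \eqref{fast}. Adding the corresponding state of order $m$ preserves H($m$) and (O1). Its product with the leading profile has zero mean, so it changes (O2) by
\[
\big((\p_t+u^0\cdot\nabla')\bar u-B^0\cdot\nabla'\bar B,\ \ (\p_t+u^0\cdot\nabla')\bar B-B^0\cdot\nabla'\bar u\big).
\]
We remove (O2) by solving this symmetric transport system with zero initial data.

\smallskip
\noindent\emph{3) The front.} Adding $\e^{m-1}\cW_\e[\psi]$ preserves H($m$). It changes the obstructions by the derivative at $\phi$, in the direction $\psi$, of those in Lemma~\ref{lead}. So (O1) and (O2) remain zero, and (O3) changes by $\mathscr O'[\phi]\psi$.

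The kernel $\Lambda$ is the product of the two smallest of $|k|,|k_1|,|k_2|$. Distinguishing the cases $|k_2|\le2|k_1|$ and $|k_2|>2|k_1|$, we get
\[
\sgn(k)\Lambda(k_1,k_2)=|k_1|k_2+O(k_1^2).
\]
Therefore $\mathscr H\mathscr O'[\phi]$ is a real vector field in $(t,y',\theta)$ plus an operator that is bounded on every $H^s(\T^3)$. The coefficient of $\p_t$ is $-\p_\tau\Delta\neq0$. So there is a smooth $\psi$ on $[0,T]$, with zero mean and zero initial value, that removes (O3).

\smallskip
All obstructions now vanish, and we obtain H($m+1$).

\subsection{Proof of Theorem \ref{main}}
A Borel sum of the corrections is a state of order one for which $\cF_0,\dots,\cF_5$ are negligible. We fix the free function of time in $q$ by the mean of the pressure balance. The normal variable of \eqref{WKB} is $y_3+\Phi-\varphi$, and $\Phi-\varphi=O(\e^2)$. Taylor's formula therefore turns our expansion into one of the form \eqref{WKB}, once the layer profiles are multiplied by a cut-off in $y_3$, which is a negligible change. All the corrections to the front vanish at $t=0$. This proves (i).

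Now take any formal solution, and a family with this expansion whose initial front is \eqref{front0}. We first make its four vector fields exactly solenoidal, working in the variables of \eqref{WKB}. There the physical divergence of $B$ is
\[
g=\p_jB_j+\p_3(B\cdot N),
\]
and it is negligible. Let $\bar m(t,y_3)$ be the average of $B\cdot N$ over $y'$. For $|y_3|\ge1$ the decaying components of the profiles are negligible, and so are the averages of the nonzero modes in $\theta$. Hence $\bar m$ has there an expansion in powers of $\e$, with $H^\infty$ coefficients. Since $\p_3\bar m$ is negligible, these coefficients are constant in $y_3$, and so they vanish. It follows that $\bar m$ is negligible on the whole half-line. We subtract from $(B_1,B_2,B\cdot N)$ the negligible field
\[
\big(\nabla'(\p_1^2+\p_2^2)^{-1}Pg,\ \bar m\big).
\]
We treat $u,H,E$ in the same way, with $E_3^0$ subtracted from the average in the case of $E$.

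Next we remove the negligible average of the front, pass to the variables of Section~\ref{s2}, and apply $\Pi$, which makes a negligible change. By \eqref{ext} and the form of \eqref{WKB}, the resulting state is $(\e,K)$-admissible for a fixed $K$, and $\|\sa\|_{L^\infty}=O(\e)$. So it satisfies the assumptions of Theorem~\ref{stab}.

The changes of variables have polynomially bounded derivatives, so they preserve negligible differences. Undoing the vertical translation, we obtain (ii) and (iii) from Theorem~\ref{stab}. The estimate in $W^{k,\infty}$ follows from Sobolev's embedding, by comparison with a longer partial sum. \qed

\appendix
\section{Algebraic calculations}\label{sA}

\subsection{The boundary flux}\label{A1}
We prove \eqref{flux}, dropping the index $\alpha$. On $\Gamma$ we have $\omega\cdot N=\nu\p_t\varphi$ and $H\cdot N=0$. Hence the condition $N\times E=\nu\p_t\varphi H$ becomes $E+\omega\times H=\kappa N$. Also $\nabla^\varphi\Psi=\nabla\psi$ and $\p_t^\varphi\Psi=\p_t\psi$, since $\p_3\Psi=0$. Put
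\[
e^\sharp=e+\omega\times h,\qquad h^\sharp=h-\omega\times e,\qquad
I=\nu\p_t\psi\,e\cdot N+(h\times\nabla\psi)\cdot N+\nu\p_t\varphi\,e\cdot\nabla\psi .
\]
Expanding the vector products gives
\[
e^\sharp\times h^\sharp=e\times h+(\omega\cdot h)h+(\omega\cdot e)e-(|h|^2+|e|^2)\omega+\big(\omega\cdot(e\times h)\big)\omega .
\]
So \eqref{rhoj} yields $(\mathbf j-\rho\omega)\cdot N=(N\times e^\sharp)\cdot h^\sharp-\kappa I$. By \eqref{linbc}, up to the trace of an $\cO^1$ term,
\[
N\times e^\sharp=\nu\p_t\psi\,H+\nabla\psi\times E+(H\cdot\nabla\psi)\omega=\nu D_t\psi\,H+\kappa\nabla\psi\times N .
\]
Finally,
\begin{align*}
H\cdot h^\sharp&=H\cdot h-E\cdot e+\kappa\,e\cdot N,\\
(\nabla\psi\times N)\cdot h^\sharp&=(h\times\nabla\psi)\cdot N-(\omega\cdot\nabla\psi)\,e\cdot N+\nu\p_t\varphi\,e\cdot\nabla\psi .
\end{align*}
Since $\nu D_t\psi=\nu\p_t\psi+\omega\cdot\nabla\psi$, the terms containing $\kappa$ add up to $\kappa I$. This proves \eqref{flux}.

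\subsection{The energy at the reference solution}

\begin{Lem}\label{coer}
Assume \eqref{S}, and put $\omega=\nu u^0$ and $\kappa=E^0_3+(\omega\times H^0)_3$. Let $\psi\in H^{1/2}(\T^2)$ have zero mean. Let $b\in L^2(\Omega^+)$ and $h,e\in L^2(\Omega^-)$ be solenoidal, with $b_3=B^0\cdot\nabla\psi$ and $h_3=H^0\cdot\nabla\psi$ on $\Gamma$. Then, for some $c>0$,
\[
\frac12\|(b,h,e)\|_{L^2}^2+\int_{\Omega^-}\big(\kappa\,e\cdot\nabla\Psi-\omega\cdot(e\times h)\big)\ge c\big(\|(b,h,e)\|_{L^2}^2+\|\psi\|_{H^{1/2}}^2\big).
\]
\end{Lem}

\begin{proof}
Since $|\omega|<1$, the left-hand side is at least $c\|(b,h,e)\|_{L^2}^2-C\|\psi\|^2_{H^{1/2}}$. So it suffices to bound it below by $c\|\psi\|_{H^{1/2}}^2$.

We use Fourier series in $y'$. The zero mode gives a nonnegative contribution. For any other mode, choose axes in which the frequency is $(k,0)$ with $k>0$. Then $h_1=ik^{-1}\p_3h_3$, and likewise for $b$ and $e$. We have
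\[
\int e\cdot\overline{\nabla\Psi}=e_3(0)\bar\psi,\qquad
\int(e_3\bar h_1-e_1\bar h_3)=-\frac ik\,e_3(0)\overline{h_3(0)}=-H^0_1\,e_3(0)\bar\psi .
\]
So the terms in $\kappa$ and $\omega_2$ combine into $d\operatorname{Re}(e_3(0)\bar\psi)$, where $d=E^0_3+\omega_1H^0_2$. Minimizing pointwise over $h_2$ and $e_2$ leaves the factor $s^2=1-\omega_1^2$ in front of $|h_3|^2$ and $|e_3|^2$. For $s>0$,
\[
\int\big(k^{-2}|\p_3g|^2+s^2|g|^2\big)\,dy_3\ge\frac sk|g(0)|^2 .
\]
We apply this to $h_3$ and $e_3$, and with $s=1$ to $b_3$. The contribution of the mode is then at least
\begin{multline*}
\frac k2\big((B^0_1)^2+s(H^0_1)^2\big)|\psi|^2+\frac s{2k}|e_3(0)|^2+d\operatorname{Re}(e_3(0)\bar\psi)\\
\ge\frac k2\Big((B^0_1)^2+s(H^0_1)^2-\frac{d^2}s\Big)|\psi|^2 .
\end{multline*}
The last bracket is $\Delta(-u^0\cdot\xi,\xi)$ for $\xi=(1,0)$. By \eqref{S} it has a positive lower bound, uniformly in the direction.
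\end{proof}

\subsection{Steady waves}\label{A3}
Take axes in which $\xi=(1,0)$, and let $\nu|\tau|<1$. Let the front be a small smooth periodic function $\phi(s)$ of $s=\tau t+x_1$. Let $p^\pm(s,x_3)$ vanish on the front, with $p^\pm-x_3$ bounded and
\[
p^+_{ss}+p^+_{33}=0\ \text{ above the front},\qquad\sigma^2p^-_{ss}+p^-_{33}=0\ \text{ below it}.
\]
After straightening the front, these functions depend smoothly on $\phi$, and $\nabla(p^\pm-x_3)$ decays exponentially. Put $\mu^+=(b^+)^2-(c^+)^2$, $\mu^-=(b^-)^2-(d^-)^2/\sigma^2$, $X=(p^+_3-1,0,-p^+_s)$, and
\begin{gather*}
u=u^0+c^+X,\qquad B=B^0+b^+X,\qquad q=q^0+\tfrac12\mu^+(|\nabla p^+|^2-1),\\
H=\big(b^-p^-_3,\ H^0_2+\nu\tau d^-\sigma^{-2}(p^-_3-1),\ -b^-p^-_s\big),\\
E=\big(d^-p^-_s,\ \nu\tau b^-p^-_s,\ E^0_3+d^-\sigma^{-2}(p^-_3-1)\big).
\end{gather*}
Direct substitution shows that these fields satisfy \eqref{MHD} and \eqref{Max}. Since $p^\pm_s+\phi'p^\pm_3=0$ on the front, they also satisfy all of \eqref{BC} except the pressure balance. Moreover $H_2-\nu\tau E_3$ is constant and $E_3-\nu\tau H_2=d^-p_3^-$. Hence
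\[
\tfrac12(|H|^2-|E|^2)=q^0+\tfrac12\mu^-\big((p^-_3)^2+\sigma^2(p^-_s)^2-1\big).
\]
To second order in $\phi$, we have $x_3-p^+=e^{-x_3|D|}(\phi+\phi|D|\phi)$, where $D=-i\p_s$. So on the front
\[
\tfrac12(|\nabla p^+|^2-1)=|D|\phi+\mathcal Q(\phi)+O(\phi^3),
\]
with
\[
\mathcal Q(\phi)=|D|(\phi|D|\phi)+\phi\phi''+\tfrac12\big((\phi')^2+(|D|\phi)^2\big).
\]
The symmetric kernel of $\mathcal Q$ is even. It equals $k_1k_2$ for $k_1,k_2>0$, and $|k_2|(k_1+k_2)$ for $k_1\ge-k_2>0$. So it is $\Lambda$. The change of variable $x_3\mapsto-\sigma x_3$ reduces the vacuum side to the same computation, with $\phi$ replaced by $-\sigma\phi$. We conclude that on the front
\begin{equation}\label{jump}
q-\tfrac12(|H|^2-|E|^2)=\Delta(\tau,\xi)|D|\phi+(\mu^+-\sigma^2\mu^-)\mathcal Q(\phi)+O(\phi^3),
\end{equation}
because $\Delta=\mu^++\sigma\mu^-$. When $\Delta=0$, the coefficient of $\mathcal Q$ is $(1+\sigma)\mu^+$. The problem is invariant under dilations of $(t,x)$. So the wave with the front $\e^2\phi(s/\e)$ is obtained by applying these formulas to $\e\phi$.

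\end{document}
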